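\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Quantum Periods of Arbitrary Mirror Curves from TBA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To an arbitrary Laurent polynomial $W$ in two $q$-commuting variables we attach a pair of quadratic matrix equations of TBA type. For every $q\ne0$ their unique formal solution gives all coefficients of the resolvent $(1-TW)^{-1}$, and hence the quantum A-period. This extends a theorem of Chervov, Gaiur, Galkin, Levkovich-Maslyuk, Rubtsov and Shakirov on $x+x^{-1}+y+y^{-1}$. We linearize the equations, solve them by continued fractions, and determine when a scalar quadratic equation can replace them. We also answer the two other questions of these authors. The first $N$ coefficients of the period can be computed in $O(N\log^2N)$ operations. Its constant-term series satisfies a linear $q$-difference equation in the modulus only if it is rational, which never happens when the classical Newton polygon surrounds the origin. For such polygons and positive coefficients, as in local $\mathbb P^1\times\mathbb P^1$ and local $\mathbb P^2$, the period satisfies no algebraic differential or $q$-difference equation at all.
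\end{abstract}

\section{Introduction}

The quantum A-period of a local Calabi--Yau threefold was first defined through the wavefunction of its quantum mirror curve \cite{ACDKV}. Gr\"afnitz, Ruddat, Zaslow and Zhou \cite[Theorem~2.24]{GRZZ} showed that it is also a constant term in the quantum torus. This second description makes sense for any Laurent polynomial, and we take it as the definition.

\paragraph{Noncommutative variables and quantum periods.}
Let $yx=qxy$, and let $\CT$ denote the coefficient of $x^0y^0$ in the basis $x^iy^j$. For a Laurent polynomial $W$ put
\begin{equation}\label{eq:FG}
R=(1-TW)^{-1},\qquad G(T)=\CT R=\sum_{n\ge0}g_nT^n,\qquad F(T)=\CT\log(1-TW).
\end{equation}
The series $F$ is the quantum A-period. It is determined by $G=1-\theta F$ and $F(0)=0$, where $\theta=T\,d/dT$.

\paragraph{Earlier work.}
A relation between $F$ and the Thermodynamic Bethe Ansatz (TBA) was observed for local $\mathbb P^1\times\mathbb P^1$ in \cite{HMMO}. It was extended conjecturally to a mass parameter in \cite{Huang20}, and to second-order curves and the operators $x+y+x^{-m}y^{-1}$ in \cite{DuHuang}. Huang \cite{Huang26} recently proved the zero-mode identities of \cite{DuHuang}, using the exclusion statistics of \cite{OP} for those of higher degree. He lists more general mirror curves as an open direction.

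The closest work is that of Chervov et al.\ \cite{CGGLRS}. For $W=x+x^{-1}+y+y^{-1}$ they consider the solution $\eta=1+O(T^2)$ of
\begin{equation}\label{eq:oldTBA}
\eta(z)^2=1+T^2(2+z+z^{-1})\bigl(\eta(z)+\eta(qz)\bigr)\bigl(\eta(z)+\eta(q^{-1}z)\bigr).
\end{equation}
Assuming that no power of $q$ equals $-1$, they prove in their Theorem~4.3 that
\begin{equation}\label{eq:oldmain}
(1+q^m)\,[z^m]\eta=2q^{-m(m-1)/2}\,[x^my^m]R,\qquad m\in\Z.
\end{equation}
They leave three questions open. Which other polynomials have such a correspondence, with a linearization and continued fractions? Can $N$ coefficients of $G$ be found faster than in $O(N^2)$ operations? Does $G$ satisfy a linear $q$-difference equation in the modulus?

\paragraph{TBA equation and main results.}
Let $W$ be arbitrary. Choose any primitive monomial $Z=x^\alpha y^\beta$ and write $W=\sum_{|j|\le d}w_j(Z)Y^j$ with $YZ=qZY$. We arrange shifts of the $w_j$ into three $d\times d$ matrices $a,b,c$, given in \eqref{eq:abc}, and write $u^\pm(z)=u(q^{\pm d}z)$. Our TBA equation for two $d\times d$ matrices $\eta_1,\eta_2$ is
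\begin{equation}\label{eq:TBA}
\eta_1^2=1+T^2\,h\,a\,h^+c,\qquad
\eta_2^2=1+T^2\,h^+c\,h\,a,\qquad
h:=(\eta_1+\eta_2^-)(1-Tb)^{-1}.
\end{equation}
It has a unique solution with $\eta_1,\eta_2=1+O(T)$. Our main result, Theorem~\ref{thm:main}, states that for every $W$ and every $q\neq0$ the corner entry $h_{00}$ satisfies
\begin{equation}\label{eq:main}
[z^m]h_{00}=2q^{-\alpha\beta m(m-1)/2}\,[x^{m\alpha}y^{m\beta}]R,\qquad m\in\Z.
\end{equation}
Equations \eqref{eq:oldTBA} and \eqref{eq:oldmain} are an instance with $d=1$. The same solution gives all the off-diagonal coefficients of $R$ and has a continued-fraction form (Theorem~\ref{thm:CF}). The equation also has a linearization (Theorem~\ref{thm:linear}). Matrices are needed in general: a scalar quadratic equation with a nontrivial classical limit exists only for three-diagonal curves (Corollary~\ref{cor:scalar}). This answers the first question. The proofs use Schur complements, which are standard for block Jacobi operators \cite{CGR}; scalar quadratic identities for Green's functions are also familiar from the Toda lattice \cite{Teschl}.

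Theorem~\ref{thm:fast} answers the second question: $O(N\log^2N)$ operations suffice, for every $W$.

The answer to the third question is negative. By Theorem~\ref{thm:nonhol}, for every $W$ a linear $q$-difference equation in $T$ forces $G$ to be rational. This is impossible if the classical Newton polygon surrounds the origin. The proof compares the degrees of the $g_n$ in $q$ with a congruence modulo a prime. If, moreover, $W$ has positive coefficients, Theorem~\ref{thm:hyper} shows that the series
\[
(\theta^kF)(q^{j/2}T),\qquad k\ge0,\quad j\in\Z,
\]
are algebraically independent over $\C(q^{1/2},T)$. The previous evidence was a search in \cite{CGGLRS} that excluded linear equations of order at most $8$ and degree at most $18$ for one polynomial.

\paragraph{Organization of the paper.}
Section~\ref{sec:classical} contains two lemmas on the commutative case, and Section~\ref{sec:setup} sets up the matrices. The correspondence is proved in Section~\ref{sec:TBA}. Sections~\ref{sec:CF}--\ref{sec:fast} give the continued fractions, the linearization and the algorithm. Section~\ref{sec:modulus} treats equations in the modulus, and Section~\ref{sec:conclusions} lists what remains open.

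\section{The commutative case $q=1$}\label{sec:classical}

The two lemmas of this section will serve as obstructions in the quantum case.

\begin{lemma}[Quadratic diagonals]\label{lem:quadratic}
Let $W=\sum_{j=-s}^rw_j(z)y^j\in\C[z^{\pm1},y^{\pm1}]$, with $r,s\ge1$ and $w_rw_{-s}\ne0$. Then $H=[y^0](1-TW)^{-1}$ has degree at most two over $\C(T,z)$ if and only if $W=w_ry^r+w_0+w_{-r}y^{-r}$.
\end{lemma}

\begin{proof}
For such $W$ we have $H^{-2}=(1-Tw_0)^2-4T^2w_rw_{-r}$. For the converse, let $k$ be an algebraic closure of $\C(z)$. The equation $TW(y)=1$ is irreducible over $k(T)$. Its Puiseux roots form a set $\Omega$ of $s$ roots of order $1/s$ in $T$, together with $r$ roots of order $-1/r$. We have
\[
1-TW=\frac{\pm Tw_{-s}}{\prod_{y_i\in\Omega}y_i}\ \prod_{y_i\in\Omega}(1-y_i/y)\prod_{y_i\notin\Omega}(1-y/y_i).
\]
Applying $\theta\log$ and taking the coefficient of $y^0$ gives $H=\sum_{y_i\in\Omega}\theta y_i/y_i$. The Galois conjugates of $H$ are the same sums over the translates $\Omega'$ of $\Omega$. Such a sum has constant term $\sum_{y_i\in\Omega'}\ord y_i$, which equals $1$ only for $\Omega'=\Omega$. So the degree of $H$ over $k(T)$ is the number of translates.

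Suppose there are at most two. By transitivity every root lies in the same positive number of translates, so they are $\Omega$ and its complement. Hence $r=s$, and the stabilizer of a root $y_1$ fixes $H$. Thus $k(T)\subset k(T,H)\subset k(y_1)$, and L\"uroth's theorem gives $W=\varphi\circ\psi$ with $\deg\varphi=2$. Since $H\in k[[T]]$, the quadratic extension is unramified at $T=0$. So $\varphi$ has two distinct poles, which we place at $0$ and $\infty$. The only poles of $W$ are $0$ and $\infty$, so $\psi$ is a multiple of $y^{\pm r}$.
\end{proof}

Let $\Delta(W)$ be the convex hull of the \emph{nonzero} exponents that occur in $W$. If $0\notin\Delta(W)$, then $G=1/(1-T\CT W)$ for any $q$. In the other direction we use the theorem of Duistermaat and van der Kallen \cite{DvdK}: if $U$ is a commutative complex Laurent polynomial with $\CT U^n=0$ for all $n\ge1$, then $0$ is not in the Newton polytope of $U$. For closely related results see \cite{BSY}.

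\begin{lemma}[Irrationality]\label{lem:irrational}
If $q=1$ and $0\in\Delta(W)$, then $G$ is not rational.
\end{lemma}

\begin{proof}
Otherwise there is a polynomial $f$ of degree $m\ge1$ with $\CT(f(W)W^n)=0$ for all $n\ge0$. Then $\CT f(W)^n=0$ for all $n\geq1$. Let $v$ be a vertex of $\Delta(W)$. The exponent $mv$ occurs in $W^m$. It occurs in no lower power, since $v\ne0$ is an extreme point of a convex set containing $0$. So the Newton polygon of $f(W)$ contains $m\Delta(W)$, hence $0$. This contradicts \cite{DvdK}.
\end{proof}

\section{Quantum A-period and block matrices}\label{sec:setup}

Let $\Bbbk$ be a field containing $\C$, and let $q\in\Bbbk^\times$. The main cases are $\Bbbk=\C$, and $\Bbbk=\C(t)$ with $q=t^2$. On the quantum torus $\mathcal K=\Bbbk\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy)$ we have $\CT(UV)=\CT(VU)$.

Fix integers with $\alpha\beta'-\alpha'\beta=1$, and put $Z=x^\alpha y^\beta$ and $Y=x^{\alpha'}y^{\beta'}$. Then
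\begin{equation}\label{eq:ZY}
YZ=qZY,\qquad Z^m=q^{\alpha\beta m(m-1)/2}x^{m\alpha}y^{m\beta},
\end{equation}
and each element of $\mathcal K$ is uniquely a sum $U=\sum_ju_j(Z)Y^j$. We represent $U$ by the band matrix
\[
U_{kl}=u_{l-k}(q^kz),\qquad k,l\in\Z.
\]
The rule $Yu(Z)=u(qZ)Y$ shows that this is an algebra homomorphism. Raising both indices by one replaces $z$ by $qz$.

Let $W=\sum_{|j|\le d}w_j(Z)Y^j$ with $d\ge1$, and write $P=1-TW$ and $R=P^{-1}=\sum_jR_j(T,Z)Y^j$. Cut $\Z$ into the blocks $I_n=\{(n-1)d+1,\dots,nd\}$, and let $U^{n,n'}$ be the submatrix on $I_n\times I_{n'}$. We index the rows and columns of every block by $I_0$. Then $U^{n+1,n'+1}=(U^{n,n'})^+$, and the corner entry of $R^{0,0}$ is $R_{00}=R_0(T,z)$. The matrix $W$ is block tridiagonal. Its blocks $a=W^{0,1}$, $b=W^{0,0}$ and $c=W^{1,0}$ are
\begin{equation}\label{eq:abc}
a_{kl}=w_{l-k+d}(q^kz),\qquad b_{kl}=w_{l-k}(q^kz),\qquad c_{kl}=w_{l-k-d}(q^{k+d}z),\qquad -d<k,l\le0.
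\end{equation}
For example, the operator $x+y+x^{-m}y^{-2}$, with $Z=x$ and $Y=y$, has
\[
a=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
b=\begin{pmatrix}q^{-1}z&1\\0&z\end{pmatrix},\qquad
c=\begin{pmatrix}(qz)^{-m}&0\\0&(q^2z)^{-m}\end{pmatrix}.
\]
We compute with power series in $T$ whose coefficients are band matrices. Every principal submatrix of $P$ is $1+O(T)$, so it is invertible and the Schur complement formula applies.

\section{Solving the matrix TBA equation}\label{sec:TBA}

Put $\mathcal M=\Mat_d(\Bbbk[z^{\pm1}])[[T]]$.

\begin{lemma}[Formal solution]\label{lem:unique}
Equation \eqref{eq:TBA} has exactly one solution with $\eta_1,\eta_2\in1+T\mathcal M$.
\end{lemma}

\begin{proof}
For $n\ge1$, the coefficient of $T^n$ in the $i$-th equation expresses $2[T^n]\eta_i$ through coefficients of lower order.
\end{proof}

\begin{theorem}[TBA correspondence]\label{thm:main}
For every $W\in\mathcal K$ and every $q\in\Bbbk^\times$, the solution of \eqref{eq:TBA} is
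\begin{equation}\label{eq:solution}
\eta_1=1+2TR^{0,1}c,\qquad\eta_2=1+2TR^{1,0}a,\qquad h=2R^{0,0}.
\end{equation}
In particular \eqref{eq:main} holds, and $G=\frac12[z^0]h_{00}$.
\end{theorem}

\begin{proof}
We define $\eta_1,\eta_2,h$ by \eqref{eq:solution} and verify the three relations in \eqref{eq:TBA}.

\medskip\noindent
\emph{Step 1: two half-lines.}
Let $P_{\le n}$ and $P_{\ge n}$ be the restrictions of $P$ to the blocks with indices $\le n$ and $\ge n$. Define $f_1,f_2\in1+T\mathcal M$ by
\[
f_1^{-1}=(P_{\le0}^{-1})^{0,0},\qquad f_2^{-1}=(P_{\ge1}^{-1})^{1,1}.
\]
The Schur complement formula on each half-line gives
\begin{equation}\label{eq:riccati}
f_1=1-Tb-T^2(c\,f_1^{-1}a)^-,\qquad f_2=1-Tb^+-T^2(a\,f_2^{-1}c)^+.
\end{equation}
On the whole line, eliminate all blocks except $I_0$ and $I_1$. The two eliminated half-lines are not adjacent, so
\begin{equation}\label{eq:window}
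\begin{pmatrix}R^{0,0}&R^{0,1}\\R^{1,0}&R^{1,1}\end{pmatrix}=\mathcal N^{-1},\qquad
\mathcal N=\begin{pmatrix}f_1&-Ta\\-Tc&f_2\end{pmatrix}.
\end{equation}

\medskip\noindent
\emph{Step 2: an involution.}
Put
\[
\mathsf S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad C=\begin{pmatrix}0&-Ta\\Tc&0\end{pmatrix}.
\]
Direct multiplication gives $\mathsf S\mathcal N=\mathcal N\mathsf S+2C$. By \eqref{eq:window} and $R^{1,1}=(R^{0,0})^+$,
\begin{equation}\label{eq:E}
\mathcal E:=\mathcal N^{-1}\mathsf S\mathcal N=\mathsf S+2\mathcal N^{-1}C=
\begin{pmatrix}\eta_1&-Tha\\Th^+c&-\eta_2\end{pmatrix}.
\end{equation}
Thus $\mathcal E^2=1$. The diagonal blocks of this identity are the two quadratic equations in \eqref{eq:TBA}.

\medskip\noindent
\emph{Step 3: closing the system.}
The block $(0,0)$ of $RP=1$ is
\[
R^{0,0}(1-Tb)-TR^{0,1}c-T(R^{1,0}a)^-=1.
\]
This says that $h(1-Tb)=\eta_1+\eta_2^-$. Lemma~\ref{lem:unique} now proves \eqref{eq:solution}. Finally, $h_{00}=2R_0$, and \eqref{eq:ZY} gives \eqref{eq:main}.
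\end{proof}

\begin{corollary}[Scalar equations]\label{cor:scalar}
\emph{(i)} If $W=w_1(Z)Y+w_0(Z)+w_{-1}(Z)Y^{-1}$, then
\[
R_0=\frac{\eta(z)+\eta(q^{-1}z)}{2(1-Tw_0(z))},
\]
where $\eta=1+O(T)$ is the unique formal solution of
\begin{equation}\label{eq:scalar}
\eta(z)^2=1+\frac{T^2w_1(z)w_{-1}(qz)}{(1-Tw_0(z))(1-Tw_0(qz))}\bigl(\eta(z)+\eta(qz)\bigr)\bigl(\eta(z)+\eta(q^{-1}z)\bigr).
\end{equation}
The same holds with $Y^r,q^r$ in place of $Y,q$.

\emph{(ii)} Let $W$ have coefficients in $\C[t^{\pm1}]$, with $q=t^2$, and let $W|_{t=1}$ contain positive and negative powers of $Y$. Suppose that a scalar series $\eta$ satisfies an equation of degree at most two in the shifts $\eta(q^kz)$, and that $R_0$ is a linear combination of these shifts, all with coefficients in $\C(t,T,z)$. Suppose also that $\eta$ and these coefficients are regular at $t=1$, and that the equation stays nontrivial when $t=1$ and the shifts are identified. Then $W|_{t=1}=w_rY^r+w_0+w_{-r}Y^{-r}$ for some $r$.
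\end{corollary}

\begin{proof}
For $d=1$ the right sides of the two quadratic equations agree, so $\eta_1=\eta_2$. The elements $Z,Y^r$ generate a quantum torus with parameter $q^r$. This gives (i). In (ii), $\eta|_{t=1}$ has degree at most two over $\C(T,z)$. So does $R_0|_{t=1}$, and Lemma~\ref{lem:quadratic} applies.
\end{proof}

Part (i) covers all reflexive polygons of lattice width two, with arbitrary masses. For $W=x+x^{-1}+y+y^{-1}$ take $Z=xy$ and $Y=y$. Then $w_1=1+q^{-1}z^{-1}$, $w_0=0$ and $w_{-1}=1+z$. The substitution $z\mapsto q^{-1}z$ turns \eqref{eq:scalar} into \eqref{eq:oldTBA}, and we recover \eqref{eq:oldmain}. Formula \eqref{eq:solution} also determines the modes with $q^m=-1$.

\section{From the TBA equation to continued fractions}\label{sec:CF}

Each right side in \eqref{eq:riccati} defines a map of $1+T\mathcal M$ to itself. By the identity $f^{-1}-\tilde f^{-1}=f^{-1}(\tilde f-f)\tilde f^{-1}$, this map raises the $T$-adic order of a difference by at least two. Iterating it from $1$ therefore expresses $f_i$ as a convergent matrix continued fraction. For instance,
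\[
f_1=1-Tb^{[0]}-T^2c^{[1]}\Bigl(1-Tb^{[1]}-T^2c^{[2]}\bigl(1-Tb^{[2]}-\cdots\bigr)^{-1}a^{[2]}\Bigr)^{-1}a^{[1]},
\]
where $u^{[n]}(z)=u(q^{-nd}z)$.

\begin{theorem}[Continued fractions and all coefficients]\label{thm:CF}
The solution of \eqref{eq:TBA} is
\begin{equation}\label{eq:CF}
h=2(f_1+f_2^--1+Tb)^{-1},\qquad\eta_1=hf_1-1,\qquad\eta_2=h^+f_2-1.
\end{equation}
Conversely, it determines every block of $R$: we have $R^{0,0}=h/2$ and, for $n\ge0$,
\begin{align*}
R^{0,n+1}&=TR^{0,n}\,\bigl(a(1+\eta_2)^{-1}h^+\bigr)(q^{nd}z),\\
R^{0,-n-1}&=TR^{0,-n}\,\bigl(c(1+\eta_1)^{-1}h\bigr)(q^{-(n+1)d}z).
\end{align*}
The last rows of these blocks list all the series $R_j(T,z)$, $j\in\Z$.
\end{theorem}

\begin{proof}
By \eqref{eq:window}, $(R^{0,0})^{-1}=f_1-T^2af_2^{-1}c$. By \eqref{eq:riccati}, $T^2af_2^{-1}c=1-Tb-f_2^-$. This gives $h$. The diagonal blocks of $\mathcal N^{-1}\mathcal N=1$ give $\eta_1$ and $\eta_2$.

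For $n\ge0$, the equations $(RP)^{0,l}=0$ with $l\ge n+1$ say that
\[
(R^{0,n+1},R^{0,n+2},\dots)\,P_{\ge n+1}=(TR^{0,n}a(q^{nd}z),0,\dots).
\]
Hence $R^{0,n+1}=TR^{0,n}(af_2^{-1})(q^{nd}z)$, and $f_2^{-1}=(1+\eta_2)^{-1}h^+$ by \eqref{eq:CF}. The equations with $l\le-n-1$ give the other formula in the same way.
\end{proof}

\section{Linearized TBA}\label{sec:linear}

If $W$ has no positive or no negative powers of $Y$, then $R_0=(1-Tw_0)^{-1}$. So let $W=\sum_{j=-s}^rw_j(Z)Y^j$, with $r,s\ge1$ and $w_rw_{-s}\ne0$, and take $d=\max(r,s)$.

View the matrix $\mathcal E$ of \eqref{eq:E} as indexed by $I_0\cup I_1$. Let $\Xi(z)$ be its principal submatrix on the window $J=\{1-s,\dots,r\}$. By \eqref{eq:E} and \eqref{eq:abc},
\[
\Xi_{0,r}=-2Tw_r(z)R_0(T,z).
\]
Put $p_j=\delta_{j0}-Tw_j$. Let $M(z)$ be the companion matrix of size $r+s$, with ones above the diagonal and last row $-(p_{-s},\dots,p_{r-1})/p_r$ evaluated at $qz$. For a solution of $P\psi=0$ it sends $\psi|_J$ to $\psi|_{J+1}$.

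\begin{theorem}[Linearization]\label{thm:linear}
We have $\Xi^2=1$ and
\begin{equation}\label{eq:Lax}
\Xi(qz)M(z)=M(z)\Xi(z).
\end{equation}
In particular, $R_0$ satisfies a linear $q$-difference equation in $z$ over $\Bbbk(T,z)$, of order at most $(r+s)^2-1$.

Conversely, suppose that $q$ is not a root of unity. Choose $z_0\in\Bbbk^\times$ such that $w_rw_{-s}$ does not vanish at any $q^kz_0$, $k\ge1$. Then $\Xi$ is the only solution of \eqref{eq:Lax} in $\Mat_{r+s}(\Bbbk[z^{\pm1}])[[T]]$ with
\[
\Xi|_{T=0}=\diag(1_s,-1_r),\qquad\Xi(z_0)^2=1.
\]
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the space of sequences $(\psi_k)_{k\in\Z}$ in $\Bbbk(z)((T))$ with $P\psi=0$. Restriction to any window $J+k$ is an isomorphism onto $\Bbbk(z)((T))^{r+s}$. Let $\mathcal V_\pm$ consist of the solutions that tend to zero $T$-adically as $k\to\pm\infty$. Then $\mathcal V_+\cap\mathcal V_-=0$, because a nonzero solution of $\psi=TW\psi$ cannot have an entry of least order.

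Let $\chi$ be the projection onto the sites $k\ge1$. The commutator $P\chi-\chi P$ is the matrix $C$ of Section~\ref{sec:TBA}, extended by zero. Its columns outside $J$ vanish. For $\psi\in\mathcal V$ put
\[
\psi_+=(1-\chi)\psi+RC\psi,\qquad\psi_-=\chi\psi-RC\psi.
\]
The sequence $C\psi=P\chi\psi$ has finite support, so $RC\psi$ decays in both directions and $\psi_\pm\in\mathcal V_\pm$. Thus $\mathcal V=\mathcal V_+\oplus\mathcal V_-$. Moreover $\psi_+-\psi_-=(1-2\chi+2RC)\psi$. By \eqref{eq:E}, $\Xi(z)$ is therefore the matrix, in the window $J$, of the involution equal to $\pm1$ on $\mathcal V_\pm$. Moving the cut by $k$ shows that $\Xi(q^kz)$ is the matrix of the same involution in the window $J+k$. This proves $\Xi^2=1$ and \eqref{eq:Lax}.

By \eqref{eq:Lax}, each $\Xi_{0,r}(q^kz)$ is the value at $\Xi(z)$ of a $\Bbbk(T,z)$-linear functional that kills the identity matrix. These functionals form a space of dimension $(r+s)^2-1$, which gives the scalar equation.

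Let $\Xi'$ be another solution with the stated normalization. The residual $\Xi'^2-1$ also satisfies \eqref{eq:Lax}, so it vanishes at all $q^kz_0$, $k\ge0$. Its coefficients in $T$ are Laurent polynomials, so it is zero. Hence the matrices $\Xi'(q^kz)$ represent one involution of $\mathcal V$. If $\psi$ is fixed by this involution, the condition at $T=0$ gives
\[
\ord_T\psi_{k+1}\ge1+\min_{k-s<i\le k}\ord_T\psi_i\qquad\text{for all }k,
\]
so $\psi\in\mathcal V_+$. Symmetrically, the eigenspace for $-1$ lies in $\mathcal V_-$. The two involutions therefore coincide.
\end{proof}

For $r=s=1$ the bound is three, which is the order of the linearized equation in \cite{CGGLRS}.

\section{From band determinants to a fast algorithm}\label{sec:fast}

As in \cite{CGGLRS}, we count arithmetic operations in the coefficient field. We use fast polynomial arithmetic and balanced product trees \cite{GG}. A product of $O(N)$ matrices of bounded size, with entries of degree at most one, costs $O(N\log^2N)$ operations. Division of series modulo $T^{N+1}$ costs $O(N\log N)$.

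\begin{theorem}[Quasi-linear computation]\label{thm:fast}
Fix $W$, and suppose that $q$ is not a root of unity; it may be an indeterminate. Then $g_0,\dots,g_N$ can be computed with $O(N\log^2N)$ operations in $\Bbbk$.
\end{theorem}

\begin{proof}
Modulo $T^{N+1}$, the exponents of $z$ in $R_0$ lie in $[-m,m]$ for some $m=O(N)$. Use a product tree to compute
\[
\sum_{k=0}^{2m}\lambda_kX^k=\prod_{0<|i|\le m}\frac{X-q^i}{1-q^i}.
\]
Then $\sum_k\lambda_kq^{ki}=\delta_{i0}$ for $|i|\le m$. Hence, modulo $T^{N+1}$,
\[
G\equiv\sum_k\lambda_kR_0(T,q^k)=\sum_k\lambda_kR_{kk}\big|_{z=1}.
\]
Let $P_I$ be the restriction of $P|_{z=1}$ to $I=[-dN,2m+dN]$, and let $\Lambda=\diag(\lambda_k)$, padded with zeros. A path with at most $N$ steps from $[0,2m]$ stays in $I$, so $G\equiv\tr(\Lambda P_I^{-1})$. Over $\Bbbk[\varepsilon]/(\varepsilon^2)$ this reads
\[
\det(P_I+\varepsilon\Lambda)\equiv(1+\varepsilon G)\det P_I\pmod{T^{N+1}}.
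\]

Expand the left side one row at a time. In a nonzero term, the rows up to $k$ use all columns up to $k-d$ and none beyond $k+d$. So the set of used columns is described by one of boundedly many states. The sign contributed by the next row depends only on this state and on the chosen column. The determinant is therefore an entry of a product of $O(N)$ matrices of bounded size, with entries of degree at most one in $T$. A second product tree and one division give $G$.
\end{proof}

\section{Difference and differential equations in the modulus}\label{sec:modulus}

In this section $t$ is an indeterminate, $q=t^2$, and $W$ has coefficients in $\C[t^{\pm1}]$. We use the shift $T\mapsto tT$. It includes both $T\mapsto qT$ and the shift $\tau\mapsto q\tau$ of $\tau=T^2$ considered in \cite{CGGLRS}.

\subsection{Linear equations}

\begin{theorem}[No linear $q$-difference equation]\label{thm:nonhol}
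Suppose that $\sum_{j=0}^KQ_j(T)G(t^jT)\in\C(t,T)$, with $Q_j\in\C(t,T)$ not all zero. Then $G\in\C(t,T)$. In particular, no such equation exists if $0\in\Delta(W|_{t=1})$.
\end{theorem}

When $W$ and $W|_{t=1}$ have the same exponents, this is a complete classification. An equation exists exactly when $0\notin\Delta(W)$, and then $G=1/(1-T\CT W)$.

The theorem follows from a lemma that does not involve the quantum torus. Its last step is a simple form of the Borel--Dwork argument, as used for $q$-difference equations in \cite{BB}. We write $\ord$ and $\deg$ for the least and the greatest exponent of $t$. Recall that in a finitely generated subring of $\C$ the maximal ideals have finite residue fields and zero intersection.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $A\subset\C$ be a finitely generated ring. Let $g_n\in A[t^{\pm1}]$ have all exponents of size $O(n^2)$. Suppose that, for every maximal ideal $\mathfrak m$ of $A$, with residue characteristic $p$,
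\begin{equation}\label{eq:gauss}
g_{pn}\equiv g_n^{\,p}\pmod{\mathfrak m}\qquad(n\ge0).
\end{equation}
If $G=\sum g_nT^n$ satisfies $\sum_{j=0}^KQ_j(T)G(t^jT)=0$, with $Q_j\in A[t^{\pm1}][T]$ not all zero, then $G$ is rational.
\end{lemma}

\begin{proof}
We may assume $Q_0\ne0$. Write $Q_j=\sum_{i=0}^D\kappa_{ji}T^i$ and put $g_n=0$ for $n<0$. The equation becomes
\begin{equation}\label{eq:rec}
\sum_{i,j}\kappa_{ji}\,t^{j(n-i)}g_{n-i}=0.
\end{equation}
A bar denotes reduction modulo $\mathfrak m$. Put $\delta_n=-\ord\bar g_n$, with $\delta_n=-\infty$ if $\bar g_n=0$, and put $\gamma=\limsup\delta_n/n^2<\infty$.

\medskip\noindent
\emph{Step 1: if some $\bar\kappa_{ji}\ne0$, then $\gamma\le0$.}
For a nonzero rational function $\rho(t,u)$ over $A/\mathfrak m$ and large $n$, the value $\rho(t,t^n)$ is defined, nonzero and of order $O(n)$. Solve the reduction of \eqref{eq:rec} for its term of highest index and iterate. For fixed $e\ge0$ and large $n$, this writes $\bar g_{n+e}$ as a combination of $\bar g_{n-1},\dots,\bar g_{n-D}$ with coefficients rational in $t$ and $t^n$. So any $D+1$ of the sequences $(\bar g_{n+e})_n$ satisfy a nontrivial relation
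\[
\sum_e\rho_e(t,t^n)\,\bar g_{n+e}=0\qquad(n\text{ large}).
\]
For $0\le e<p^D$ define
\[
\gamma_e=\limsup_{n\to\infty,\ p^D\mid n}\ \delta_{n+e}/n^2.
\]
Among the terms with $\rho_e\ne0$, a finite largest value of $\gamma_e$ cannot occur just once. Indeed, along a subsequence that term would have smaller order than all the others. Hence the $\gamma_e$ take at most $D$ distinct finite values.

On the other hand, \eqref{eq:gauss} gives $\delta_{pn}=p\delta_n$. Therefore
\[
\max\{\gamma_e:p^i\mid e\}=\limsup_{n\to\infty}\frac{\delta_{p^in}}{(p^in)^2}=\frac{\gamma}{p^i},\qquad i=0,\dots,D.
\]
If $\gamma>0$, these are $D+1$ distinct finite values, a contradiction.

\medskip\noindent
\emph{Step 2: the exponents of $g_n$ are $O(n)$.}
Let $\nu$ be the least index with $\kappa_{0\nu}\ne0$. Replacing $T$ by $t^LT$ multiplies $g_n$ by $t^{Ln}$ and $\kappa_{ji}$ by $t^{Li}$, and preserves the hypotheses. Taking $L$ large, we may assume that $\ord\kappa_{0i}>\ord\kappa_{0\nu}$ for $i>\nu$. Fix an integer $B\ge0$ with $\ord\kappa_{ji}-\ord\kappa_{0\nu}\ge D-B$ for all $i,j$. We claim that $\ord g_n$ is now bounded below.

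Suppose not. Then there is $n_0>B$ with $g_{n_0}\ne0$ and $\ord g_{n_0}\le\ord g_n$ for all $n\le n_0$. Choose $\mathfrak m$ containing neither of the lowest coefficients of $g_{n_0}$ and $\kappa_{0\nu}$. Reduction preserves these two orders and cannot decrease any other. Call $n$ a \emph{record} if $\bar g_n\ne0$ and $\delta_n=\max_{k\le n}\delta_k$. Then $n_0$ is a record.

Let $n>B$ be a record, and reduce \eqref{eq:rec} at the index $n+\nu$. The term $\bar\kappa_{0\nu}\bar g_n$ has strictly smaller order than every other term with $j=0$. So some term with $j\ge1$ has order at most $\ord(\bar\kappa_{0\nu}\bar g_n)$. Its index $n'=n+\nu-i\ge0$ lies in $[n-D,n+\nu]$, and
\[
\delta_{n'}\ge\delta_n+jn'+D-B\ge\delta_n+n-B>\delta_n.
\]
Maximizing $\delta$ on $[0,n+\nu]$ gives a record $n''\in(n,n+\nu]$ with $\delta_{n''}\ge\delta_n+n-B$. This is already absurd if $\nu=0$. Otherwise, iteration gives records $n_k$ with
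\[
n_0+k\le n_k\le n_0+k\nu,\qquad\delta_{n_k}\ge\delta_{n_0}+k(k+1)/2.
\]
Thus $\gamma>0$, contrary to Step~1. This proves the claim.

Undo the rescaling. The hypotheses are invariant under $t\mapsto t^{-1}$, so we obtain an $L\ge0$ with
\[
\ord g_n\ge-Ln-O(1),\qquad\deg g_n\le Ln+O(1).
\]

\medskip\noindent
\emph{Step 3: rationality.}
Put $\Pi_N=\prod_{k=0}^{N-1}Q_0(t^kT)$. Using the equation shifted by $t^N$, induction on $N$ gives a finite sum
\[
\Pi_N(T)G(T)=\sum_{j\ge N}\Pi_{N,j}(T)G(t^jT),\qquad\Pi_{N,j}\in A[t^{\pm1}][T].
\]
Fix $N>2L$. The coefficient of $T^n$ is a Laurent polynomial in $t$. The left side shows that its degree is at most $Ln+O(1)$, and the right side that its order is at least $(N-L)n-O(1)$. It therefore vanishes for large $n$, and $\Pi_NG$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonhol}]
Applying a first-order difference operator that kills the right side makes the equation homogeneous. Clear denominators, and let $A$ be generated by the complex coefficients of $W$ and of the equation. Reordering a word of length $n$ produces a power of $t$ with exponent $O(n^2)$.

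It remains to check \eqref{eq:gauss}, which is a classical property of traces in characteristic $p$. Expand $U^p$ as a sum over $p$-tuples of the terms $u_{ij}(t)x^iy^j$ of $U$. Since $\CT$ is invariant under cyclic rotation, the nonconstant tuples contribute multiples of $p$. A constant tuple contributes only if $i=j=0$. Thus $\CT U^p\equiv(\CT U)^p$, and we take $U=W^n$.

Lemma~\ref{lem:rigid} shows that $G$ is rational. Choose a denominator in $\C[t][T]$ that is not divisible by $t-1$. Setting $t=1$ shows that $G|_{t=1}$ is rational, so $0\notin\Delta(W|_{t=1})$ by Lemma~\ref{lem:irrational}.
\end{proof}

\subsection{Nonlinear equations}

Call $W$ \emph{positive} if it is a combination of monomials $t^kx^iy^j$ with positive real coefficients, and $0$ is an interior point of $\Delta(W)$. The standard curves of local $\mathbb P^1\times\mathbb P^1$ and local $\mathbb P^2$ are positive, in any operator ordering.

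\begin{theorem}[No algebraic differential--difference equation]\label{thm:hyper}
If $W$ is positive, then the series $(\theta^kF)(t^jT)$, with $k\ge0$ and $j\in\Z$, are algebraically independent over $\C(t,T)$. The same holds for $G$.
\end{theorem}

The idea is that near $q=1$ and the first singularity, $\theta G$ scales to a trigamma function, to which H\"older's argument applies. For the square lattice, the underlying convergence of the area to L\'evy's law is known; see \cite{BCBC}.

\begin{lemma}[Scaling limit]\label{lem:scaling}
Let $W$ be positive. There are $E,\omega,C_1>0$ and $\mu\in\mathbb R$ such that, as $\hbar\downarrow0$,
\[
\Phi_\hbar(\xi):=\hbar\,(\theta G)\bigl(e^{-\hbar\xi}/E\bigr)\Big|_{t=e^{\ii\hbar/2}}
\ \longrightarrow\ 
\Phi(\xi):=C_1\sum_{l\ge0}\bigl(\xi-\ii\mu+(l+\tfrac12)\omega\bigr)^{-2},
\]
locally uniformly on $\operatorname{Re}\xi>0$.
\end{lemma}

\begin{proof}
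Put $e_{(i,j)}=t^{ij}x^iy^j$, so that $e_ue_v=q^{-u\wedge v/2}e_{u+v}$. Write $W=\sum_kc_kq^{m_k}e_{v_k}$, with $c_k>0$ and $m_k\in\frac12\Z$. Since $0$ is interior, the function $\sum c_ke^{\rho\cdot v_k}$ on $\mathbb R^2$ attains its minimum $E$ at some $\rho$. Choose the $k$-th term with probability $\pi_k=c_ke^{\rho\cdot v_k}/E$. This defines a centered random walk $S_n=X_1+\dots+X_n$ with nondegenerate covariance $\Sigma$. Let $M_n$ be the sum of the chosen $m_k$, and let $A_n=\frac12\sum_{i<j\le n}X_i\wedge X_j$. Then
\begin{equation}\label{eq:walk}
g_n=E^n\,\mathbb P(S_n=0)\,\mathbb E\bigl[q^{M_n-A_n}\mid S_n=0\bigr].
\end{equation}

We use two classical facts. The first is the local limit theorem \cite{Spitzer}. The position $S_n$ lies in one coset of a fixed sublattice of finite index, and for some $C_0>0$,
\[
n\,\mathbb P(S_n=v)-C_0\,e^{-v\cdot\Sigma^{-1}v/2n}\longrightarrow0
\]
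uniformly on this coset. The coset contains $0$ exactly when $n$ is a multiple of a period $\ell$, and we consider only such $n$. The second is L\'evy's formula \cite{Levy}. The areas of the polygons inscribed in a standard planar Brownian bridge at equally spaced times converge in law to a variable $\mathcal A$ with $\mathbb Ee^{\ii u\mathcal A}=(u/2)/\sinh(u/2)$.

Put $\omega=\sqrt{\det\Sigma}$ and $\mu=\sum\pi_km_k$. We claim that, conditionally on $S_n=0$, $(M_n-A_n)/n$ converges in law to $\mu-\omega\mathcal A$. Split the steps into $m\ge2$ consecutive blocks of nearly equal length. By the local limit theorem, the conditioned law of one block has density $O(1)$ with respect to its unconditioned law, uniformly in $m$ and large $n$. The law of large numbers on each block then gives $M_n/n\to\mu$.

Let $V_k$ be the displacement of block $k$, and let $A^{(k)}$ be the part of $A_n$ with both indices in that block. Then
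\[
A_n=\frac12\sum_{k<k'}V_k\wedge V_{k'}+\sum_kA^{(k)}.
\]
Reversing block $k$ preserves the conditioned law, changes the sign of $A^{(k)}$ and fixes the other $A^{(k')}$. So these variables are orthogonal. Without conditioning, the terms $X_i\wedge X_j$ are orthogonal, and $\mathbb E(A^{(k)})^2=O(n^2/m^2)$. By the density bound, the conditional second moment of $\sum_kA^{(k)}/n$ is $O(1/m)$. For fixed $m$, the local limit theorem shows that the $V_k/\sqrt n$ converge jointly to the increments of a Brownian bridge with covariance $\Sigma$. Letting $n\to\infty$ and then $m\to\infty$ proves the claim.

By \eqref{eq:walk}, $\Phi_\hbar(\xi)=\hbar\sum_nnE^{-n}g_ne^{-\hbar n\xi}$, and $nE^{-n}g_n$ is bounded for $|t|=1$. Dominated convergence, with $u=\hbar n$, gives
\[
\Phi_\hbar(\xi)\longrightarrow\frac{C_0}{\ell}\int_0^\infty e^{-(\xi-\ii\mu)u}\frac{\omega u/2}{\sinh(\omega u/2)}\,du.
\]
The convergence is locally uniform because the $\Phi_\hbar$ are holomorphic and locally uniformly bounded. Expanding the last fraction as $\omega u\sum_{l\ge0}e^{-(l+1/2)\omega u}$ gives $\Phi$.
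\end{proof}

The next lemma is a variant of H\"older's theorem on the gamma function; see \cite{HS} for the general theory. We include the short proof.

\begin{lemma}\label{lem:holder}
The functions $\Phi_{kj}(\xi)=\Phi^{(k)}(\xi-\ii j/2)$, with $k\ge0$ and $j\in\Z$, are algebraically independent over $\C(\xi)$.
\end{lemma}

\begin{proof}
We have $\Phi_{kj}(\xi+\omega)=\Phi_{kj}(\xi)+r_{kj}(\xi)$. Here $r_{kj}$ is a nonzero multiple of $(\xi-\xi_j)^{-k-2}$, and the $\xi_j$ have distinct imaginary parts.

Suppose that finitely many $\Phi_{kj}$ are dependent. Take a monic relation $Q\in\C(\xi)[X_{kj}]$ whose leading monomial is least in a graded order. Then $Q(\xi+\omega,X+r(\xi))$ is a relation with the same leading term, so it equals $Q$. Let $Q_e$ be the top homogeneous part, with $e\ge1$. Its coefficients are rational and periodic, hence constant. In degree $e-1$ we obtain
\[
\sum_{k,j}r_{kj}(\xi)\,\frac{\partial Q_e}{\partial X_{kj}}=Q_{e-1}(\xi,X)-Q_{e-1}(\xi+\omega,X).
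\]
So some nontrivial $\C$-linear combination of the $r_{kj}$ equals $u(\xi)-u(\xi+\omega)$ with $u$ rational. This combination has exactly one pole on some horizontal line. But on each horizontal line, $u(\xi)-u(\xi+\omega)$ has either no pole or at least two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Suppose that the series $F(t^jT)$, $|j|\le K$, are differentially dependent over $\C(t,T)$. The differential field they generate then has differential transcendence degree at most $2K$ \cite[Chapter~II]{Kolchin}. It contains the $2K+1$ series $(\theta G)(t^jT)$, which are therefore differentially dependent too. So some nonzero $Q\in\C[t,T][X_{kj}]$ vanishes at $X_{kj}=(\theta^{k+1}G)(t^jT)$.

Put $t=e^{\ii\hbar/2}$ and $T=e^{-\hbar\xi}/E$, with $\operatorname{Re}\xi>0$. All the series converge, and
\[
(\theta^{k+1}G)(t^jT)=(-1)^k\hbar^{-k-1}\Phi_\hbar^{(k)}(\xi-\ii j/2).
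\]
Expand
\[
Q\bigl(e^{\ii\hbar/2},\,e^{-\hbar\xi}/E,\,(-1)^k\hbar^{-k-1}X_{kj}\bigr)
\]
as a Laurent series in $\hbar$. Its coefficients are polynomials in $\xi$ and $X$. It is not zero, because the image of $(\hbar,\xi)\mapsto(t,T)$ contains an open subset of $\C^2$. Let $\hbar^\nu Q_*(\xi,X)$ be its lowest nonzero term. Divide the relation by $\hbar^\nu$ and let $\hbar\downarrow0$. Lemma~\ref{lem:scaling} gives $Q_*(\xi,\Phi_{kj}(\xi))=0$, contrary to Lemma~\ref{lem:holder}. The statement for $G$ follows from $G=1-\theta F$.
\end{proof}

Now fix the monomials of a positive $W$ and let their coefficients vary in $\C$. Linear dependence over $\C$ of a given finite set of monomials in $t$, $T$ and the $(\theta^kF)(t^jT)$ is expressed by the vanishing of minors, which are polynomials in the coefficients. By the theorem these minors do not all vanish identically. So its conclusion holds for all complex coefficients outside a countable union of proper algebraic subsets.

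\section{Conclusions and open problems}\label{sec:conclusions}

The TBA correspondence holds for every Laurent polynomial, in every lattice direction and at every $q\ne0$. The auxiliary variable $z$ and the modulus $T$ behave very differently. The diagonal of the resolvent always satisfies a linear $q$-difference equation in $z$, while its zero mode satisfies one in $T$ only if it is rational. Two questions are not settled here.

\paragraph{Nonlinear equations for special coefficients.}
Theorem~\ref{thm:nonhol} has no restriction on the coefficients, but Theorem~\ref{thm:hyper} is proved only for positive or very general ones. We expect it to hold whenever $0$ is an interior point of $\Delta(W|_{t=1})$.

\paragraph{Special values of $q$.}
Section~\ref{sec:modulus} treats $q$ as an indeterminate. Its conclusions carry over to any value that is transcendental over the field generated by the coefficients of $W$. Our arguments do not decide the case of an algebraic $q$ that is not a root of unity.

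\end{document}
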